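# Short proofs of the meta-theorems for temporal graphs and their derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui-Xuan, Krasnopol, Monasson and Sznajder gave model-checking theorems for temporal graphs whose static expansion, or whose sliding time windows, have bounded width. We derive their three first-order theorems from one short induction: colour each vertex by its time modulo a constant, and push quantifiers inward. The proof uses no Gaifman normal form, no scattered sets and no case analysis of contraction sequences. For the two window theorems, it also lowers the running time from cubic to linear. We then give a short proof of their monadic second-order theorem that attains its stated running time, which the existing proofs do not.

## 1. Introduction

### Definitions

A *temporal graph* is a tuple $\mathcal G=(V,E_0,\dots,E_{\tau-1})$ in which each *snapshot* $(V,E_t)$ is a graph. Put
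$$n=|V|,\qquad m=\sum_t|E_t|,\qquad \|\mathcal G\|=n+m,\qquad N=n\tau+m.$$
We work on a word RAM. The input $\mathcal G$ is given by $V$, $\tau$ and the chronological list of its *time edges* $(e,t)$, where $e\in E_t$.

The *static expansion* $H$ is the graph on the *time vertices* $(v,t)\in V\times\{0,\dots,\tau-1\}$. It has *snapshot edges* $(u,t)(v,t)$ for $uv\in E_t$, and *temporal edges* $(v,t)(v,t+1)$. A *window of length $L$*, called a *differential* in [1], is the subgraph of $H$ induced by $L$ consecutive snapshots. If $\tau<L$, the only window is $H$.

The logic $\mathsf{FOT}_1^\Delta$, for $\Delta\ge1$, is first-order logic on the time vertices, with three relations:

- $\mathrm{adj}(x,y)$: $xy$ is a snapshot edge;
- $\mathrm{succ}(x,y)$: $x=(v,t)$ and $y=(v,t+1)$;
- $\mathrm{sim}_\Delta(x,y)$: $x=(v,t)$ and $y=(v,t')$ with $|t-t'|\le\Delta$.

The logic $\mathsf{MSOT}_2$ is monadic second-order logic on the vertices, time vertices and time edges. Its relations are $\mathrm{succ}$, the incidence between time edges and time vertices, and $\mathrm{app}$, which links each vertex $v$ to all its copies $(v,t)$.

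Two disjoint vertex sets of a graph form a *red pair* if there is both an edge and a non-edge between them. A *$d$-sequence* starts from the partition into singletons and merges two parts at a time until one remains, so that each part is always in at most $d$ red pairs. The *twin-width* is the least possible $d$.

Throughout, $f$ denotes a computable function.

### The theorems

**Theorem 1.** *Let $\varphi$ be an $\mathsf{FOT}_1^\Delta$ sentence of quantifier rank $q$, and let $L\ge 2^q\Delta+1$. One can decide whether $\mathcal G\models\varphi$:*

*(a) in time $f(|\varphi|,L,d)\cdot N$, given a $d$-sequence for each window of length $L$;*

*(b) in time $f(|\varphi|,L,w)\cdot N$, if each window of length $L$ has tree-width at most $w$;*

*(c) in time $f(|\varphi|,\Delta,d)\cdot N$, given a $d$-sequence for $H$.*

**Theorem 2.** *Given an $\mathsf{MSOT}_2$ sentence $\varphi$, one can decide whether $\mathcal G\models\varphi$ in time $f(|\varphi|,\mathrm{tw}(H))\cdot\|\mathcal G\|$.*

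Like [1], we start from the two static theorems that these results generalise.

**(C)** (Courcelle [2], with Bodlaender [3].) An MSO sentence $\psi$ can be evaluated on a relational structure whose Gaifman graph has tree-width $w$ in time $f(|\psi|,w)$ times the size of the structure.

**(T)** (Bonnet, Kim, Thomassé and Watrigant [4].) Given a vertex-coloured graph and a $d$-sequence for the underlying graph, a first-order sentence $\psi$ can be evaluated in time $f(|\psi|,d)$ times the size of the graph.

In [4], (T) is stated for binary structures. Colours can be encoded as loops, which have no effect on red pairs. The red pairs need not be supplied with the sequence: performed on adjacency lists, each merge costs $O(d+1)$ plus a constant per edge eliminated.

### Previous proofs and what is new

The statements are due to Bui-Xuan, Krasnopol, Monasson and Sznajder [1], and I know of no other proofs. Döring, Enright, Larios-Jones and Skretas [5] give temporal meta-theorems for other parameters.

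**First-order logic.** Parts (a), (b) and (c) of Theorem 1 correspond to Theorems 4.9, 4.11 and 4.1 of [1]. The proof of (a) in [1] has five steps:

1. A nested case analysis shows that distinguishing $\mathrm{adj}$ from $\mathrm{succ}$ raises twin-width by at most 2.
2. Gaifman's theorem puts $\varphi$ in normal form.
3. The widths of balls are bounded by the widths of windows.
4. Local formulas are evaluated around every time vertex.
5. Pairwise distant witnesses are selected.

The claimed time is cubic. Step 5 is an independent-set problem, for which [1] only invokes graph search. Completing it needs a further argument, such as that of Frick and Grohe [6].

Our proof replaces all five steps by Lemma 3 and the deletion of a colour class, and it runs in linear time. Two points about the statements need comment.

- In (a) and (b), [1] uses $L=2r\Delta+1$, where $r$ is "the integer coming from" Gaifman's theorem, with the guarantee $r\le7^q$. Theorem 1 covers $r=7^q$, and indeed every $r\ge2^{q-1}$. One cannot instead let $r$ be the radius of an arbitrary Gaifman normal form of $\varphi$: under that reading, (a) is false unless $\mathrm{FPT}=\mathrm W[1]$ (Proposition 5).
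- In (c), [1] fixes $\Delta$ and writes $\|\mathcal G\|$ for the size. The input there contains $n\tau-1$ merges, and the proof in [1] also takes time proportional to $n\tau$. Our bound is linear in the input.

**Monadic second-order logic.** Theorem 2 is Theorem 3.1 of [1], which has two proofs there. Both apply (C) to a structure with at least $n\tau$ elements, so they give time $f\cdot N$ rather than $f\cdot\|\mathcal G\|$. The difference is real: if $\tau=n$ and every snapshot has the same single edge, then $\|\mathcal G\|=2n$ but $N>n^2$.

For the weaker bound, the footnote proof in [1] is already a few lines long, and I do not claim to shorten it. Section 3 keeps its width argument and adds one pumping step to reach the stated bound.

**Credit for ideas.** Deleting a residue class of layers is Baker's technique [7]. Pushing quantifiers inward goes back to Behmann [8]. A radius that doubles with each quantifier is standard in locality arguments; the local types of [9] also combine it with quantifiers restricted to parts. No result of [1] is assumed below.

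## 2. Proof of Theorem 1

Let $M=L+1\ge3$. Give each vertex $(v,t)$ of $H$ the colour $t\bmod M$, and write $E$ for adjacency in $H$.

A *coloured formula* is a first-order formula over $E$ and $=$ in which each variable has a colour and ranges only over vertices of that colour. It has *span at most $s$* if the colours of all its variables, free or bound, lie in one cyclic interval $\{a,a+1,\dots,a+s\}$ of $\mathbb Z_M$.

**Lemma 3.** *Let $\psi$ be an $\mathsf{FOT}_1^\Delta$ formula of quantifier rank $p$, and prescribe a colour for each free variable. One can compute a Boolean combination of coloured formulas of span at most $2^p\Delta$, with no new free variables, that is equivalent to $\psi$ in every temporal graph on all arguments of the prescribed colours.*

*Proof.* We use induction on $\psi$. Boolean connectives are immediate.

*Atoms.* Let $x$ and $y$ have colours $i$ and $j$. If $i=j$, keep the atom $x=y$ and replace $\mathrm{adj}(x,y)$ by $E(x,y)$. If $i\ne j$, both atoms are false.

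Since $M\ge3$, an edge from a colour $c$ to the colour $c+1$ is exactly a $\mathrm{succ}$ step. So, for $\delta\ge1$, the vertex $y$ is $\delta$ steps after $x$ if and only if $j=i+\delta$ and some $E$-walk from $x$ to $y$ has colours $i,i+1,\dots,i+\delta$. This condition has span at most $\delta$. The atom $\mathrm{succ}$ is the case $\delta=1$. The atom $\mathrm{sim}_\Delta$ is the disjunction of equality and the cases $\delta\le\Delta$, in both directions.

*Quantifiers.* Let $\psi=\exists x\,\chi$ and $s=2^{p-1}\Delta$. Split $\psi$ into a disjunction over the colour $i$ of $x$. For each $i$, apply induction to $\chi$, put the resulting Boolean combination in disjunctive normal form, and distribute $\exists x$ over the disjunction. Each term becomes
$$\exists x\,(\alpha\wedge\beta)\ \equiv\ (\exists x\,\alpha)\wedge\beta,$$
where $\alpha$ collects the conjuncts in which $x$ is free.

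Each conjunct of $\alpha$ has span at most $s$ and uses the colour $i$, so its colours lie in $\{i-s,\dots,i+s\}$. Hence $\exists x\,\alpha$ has span at most $2s$. Each conjunct of $\beta$ still has span at most $s$. ∎

*Proof of Theorem 1.* By Lemma 3, it suffices to evaluate on $H$ a list of coloured sentences of span at most $2^q\Delta$. The list does not depend on $\mathcal G$. For (c), take $L=2^q\Delta+1$ and apply (T).

For (a) and (b), each sentence on the list uses at most $2^q\Delta+1<M$ colours, so it misses a colour. Deleting the vertices of that colour does not change its truth value. What remains of $H$ is a disjoint union of *blocks* of at most $L$ consecutive snapshots, and each block is an induced subgraph of a window.

In case (b), this union has tree-width at most $w$. Apply (C).

In case (a), restrict to each block the $d$-sequence of a window containing it. This creates no new red pairs, and costs $O(nL)$ for each of the at most $\tau$ blocks. Run these sequences one after another, and then merge the blocks in any order. There are no edges between blocks, so this is a $d$-sequence for their union. Apply (T). ∎

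*Remark.* Dreier, Mählmann and Toruńczyk [10] recently proved that first-order model checking on classes of bounded twin-width is fixed-parameter tractable without a given sequence. Using their theorem in place of (T) makes (a) and (c) fixed-parameter tractable without sequences, though with no claim of linear time or of computability of $f$.

## 3. Proof of Theorem 2

Let $q$ be the quantifier rank of $\varphi$, and let $w=\mathrm{tw}(H)$. We shorten the periods in which a vertex has no edges, and then apply (C).

We use two textbook facts [11, Chapter 7]. Agreement on all MSO sentences of rank at most $q$ is an equivalence relation with finitely many classes. It holds exactly when Duplicator wins the $q$-round MSO game, so it is decidable for finite structures.

**Pumping.** Let $P_\ell$ consist of a $\mathrm{succ}$-path $x_0,\dots,x_\ell$ and an element $v$ linked by $\mathrm{app}$ to every $x_i$. Mark $v,x_0,x_\ell$ as constants. By exhaustive search, find $2\le a<b$, depending only on $q$, such that $P_a$ and $P_b$ are equivalent.

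Suppose a structure contains an induced copy of $P_b$ attached to the rest only at the marked elements. Replacing this copy by $P_a$ preserves the truth value of $\varphi$. Indeed, Duplicator plays her winning strategy inside the copy and repeats Spoiler's moves outside it. The two strategies agree on the marked elements.

Call $(v,t)$ *active* if $t\in\{0,\tau-1\}$ or $v$ has an edge at time $t$. There are at most $2\|\mathcal G\|$ active time vertices. If two consecutive active copies of $v$ are $\ell\ge b$ steps apart, repeated replacement shortens the path between them to length
$$a+\big((\ell-a)\bmod(b-a)\big)<b.$$
Doing this everywhere gives a structure $\mathcal A$ that agrees with $\mathcal G$ on $\varphi$. Using the displayed formula, we write $\mathcal A$ down directly from the list of time edges, in time $O(b\|\mathcal G\|)$.

**Width** (as in the footnote of [1]). The snapshot and temporal edges on the time vertices of $\mathcal A$ form a contraction of $H$. This graph therefore has a tree decomposition of width at most $w$.

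Add each $v\in V$ to all bags containing a copy of $v$. The copies form a path, so these bags form a subtree, and bag sizes at most double. For each time edge, attach a leaf bag consisting of it and its two ends. Thus $\mathcal A$ has tree-width at most $\max(2w+1,2)$, and (C) finishes the proof. ∎

The same proof, without the leaf bags, covers the variant $\mathsf{MSOT}_1$, which has $\mathrm{adj}$ in place of time edges.

## Appendix. Two complements

Neither statement is used in the proofs above.

### A.1 The additive bound on twin-width

Colouring makes Theorem 4.3 of [1] unnecessary, but that theorem also has a short proof. Call a pair of parts $X,Y$ red *in the structure* if one of $\mathrm{adj}$, $\mathrm{succ}$ and $\mathrm{succ}^{-1}$ is non-constant on $X\times Y$. Every red pair of $H$ is red in the structure.

**Proposition 4.** *Every $d$-sequence for $H$ is a $(d+2)$-sequence for the structure.*

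*Proof.* Fix a part $X$. If $X,Y$ is red in the structure but not in $H$, then $Y$ is completely joined to $X$, and one of the joining edges is temporal. There are at most two such parts $Y$:

- If $|X|=1$, then $X$ meets at most two temporal edges.
- If $|X|\ge2$ and $X$ lies in one snapshot, then all common neighbours of $X$ lie in that snapshot. So no such $Y$ exists.
- Otherwise $X$ contains $(u,s)$ and $(v,t)$ with $s\neq t$. These have at most two common neighbours: $(v,s)$ and $(u,t)$ if $u\ne v$, and $(u,(s+t)/2)$ if $u=v$. ∎

### A.2 An arbitrary Gaifman radius does not suffice

A *basic $r$-local sentence* asserts that there are $K$ elements, pairwise at distance more than $2r$, that satisfy a formula $\vartheta(x)$ depending only on the ball of radius $r$ around $x$. Such a sentence is its own Gaifman normal form. Take $\Delta=1$ and $r=2$, so that distances are measured in $H$ and $2r\Delta+1=5$.

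**Proposition 5.** *There are basic 2-local sentences $\varphi_k$ for which deciding $\mathcal G\models\varphi_k$ is $\mathrm W[1]$-hard with parameter $k$, even when $O(k^2)$-sequences are given for all windows of length 5.*

*Proof.* We reduce from $k$-Clique on a graph $F$ with at least one edge.

*Construction.* Form $K=k^2+2k$ disjoint *groups*. For $1\le i,j\le k$, the groups $A_i$ and $B_j$ are copies of $V(F)$. The group $C_{ij}$ consists of the pairs in $A_i\times B_j$ that are equal in $F$ if $i=j$, and adjacent in $F$ if $i\neq j$. Then $F$ has a $k$-clique exactly when one can choose $a_i\in A_i$ and $b_j\in B_j$ with $(a_i,b_j)\in C_{ij}$ for all $i,j$.

The vertices of $\mathcal G$ are the group elements, together with a private leaf for each. Let $\tau=7$. The groups $A_i$, $C_{ij}$ and $B_j$ have *home times* 0, 3 and 6, respectively. At its home time, each group is a clique and each of its elements is adjacent to its leaf. In addition, $(a,b)\in C_{ij}$ is adjacent to $A_i\setminus\{a\}$ at time 0 and to $B_j\setminus\{b\}$ at time 6.

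*Correctness.* Call a group element at its home time a *candidate*. Every snapshot edge has a candidate as an end, and candidates have $\mathrm{adj}$-degree at least 2. So the candidates are defined by the 2-local formula "$x$ has an $\mathrm{adj}$-neighbour of $\mathrm{adj}$-degree 1". Let $\varphi_k$ assert that there are $K$ candidates pairwise at distance more than 4.

Candidates in one group are adjacent. For candidates in different groups there are three cases.

- Their home times are equal. A path of length at most 4 between them could use snapshot edges only at that time, where they lie in different components. So their distance exceeds 4.
- Their home times differ by 6. Their distance exceeds 4.
- Their home times differ by 3. A path of length at most 4 must have three temporal edges and one snapshot edge. It exists exactly when the two elements are joined by one of the additional edges.

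Thus $\varphi_k$ holds exactly when one can choose one element per group consistently, that is, when $F$ has a $k$-clique.

*Sequences.* A window of length 5 misses time 0 or time 6. By symmetry, assume it misses time 6. The *type* of a time vertex records its time, its associated group and whether it is a leaf. There are at most $10K$ types.

A *unit* consists of all copies in the window of one element and its leaf. Its vertices have distinct types. For each $a\in A_i$, the units of $a$ and of all pairs $(a,b)$ form a *cluster*. Each remaining unit is a cluster by itself. Between different units of one cluster, adjacency is determined by types. Between different clusters, it is also determined by types.

In each cluster, absorb the units one at a time, merging parts of equal type. Then absorb the clusters one at a time in the same way. Finally, merge the at most $10K$ remaining parts. At every step, red pairs are confined to disjoint families of at most $20K$ parts. This gives a $20K$-sequence in polynomial time. ∎
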